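\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=6.5in,top=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{Complete and low-dimensional 2-point statistics of discrete dislocation networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Spatial correlations are widely used to compare dislocation networks. However, different networks can share all of the 2-point statistics now in use, and no later analysis of those statistics can tell them apart. This study removes the ambiguity by changing the local state to a single scalar: a fixed, randomly drawn function of the smoothed Nye tensor and its gradient. With probability one, the symmetry-averaged auto-correlation of this scalar is proved to determine \emph{every} periodic polygonal network up to translation and crystal rotation. For networks with at most $n$ nodes, $6n-5$ of its values suffice, while any continuous descriptor with this property needs at least $3n-3$. Stability and voxelization estimates are also proved, and two analytical case studies compare the result with the existing protocol.
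\end{abstract}

\section{Introduction}

The plastic response of a crystal depends on how its dislocations are arranged. Discrete Dislocation Dynamics (DDD) now produces such arrangements in large numbers, and data-driven process-structure-property (PSP) linkages offer a way to reuse them in materials design. Every such linkage starts from a numerical descriptor of the network. The descriptor should be short, continuous, and independent of the choice of origin and of equivalent crystal axes. Ideally it should also be \emph{complete}, meaning that physically different networks receive different values. Otherwise it imposes an error on the linkage that no amount of training data can remove.

Several descriptors are available. Pair correlations have been studied extensively \cite{deng,anderson,hochrainer}. Robertson and Kalidindi \cite{rk} turned them into a practical protocol, in which a network is voxelized and smoothed, its 2-point statistics are computed by the Fast Fourier Transform (FFT), and the result is compressed by Principal Component Analysis (PCA). Their protocol separated eleven classes of synthetic networks into ten clusters. More recently, Udofia \textit{et al.} \cite{udofia} applied manifold learning to density fields, and Lathiya and Stricker \cite{lathiya} used properties of the network's graph. These methods have been assessed on particular datasets. None has a guarantee of completeness.

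For correlations there is a known obstruction. Distinct structures, called homometric, can have identical 2-point statistics \cite{rosenblatt,jiao}, and periodic structures can share their 3-point statistics as well \cite{grunbaum}. A recent review concludes that extra channels and higher orders lessen this ambiguity without removing it \cite{ray}. Sec.~\ref{cs1} shows that it affects every local state proposed in Ref.~\cite{rk}.

The goal of this paper is to show that the obstruction can be removed within the formalism of 2-point statistics. The existing protocol forms the local state first and smooths it afterwards. We smooth first, and then apply one nonlinear function to the smoothed field and its gradient. The main result, Theorem~\ref{main}, states that $2d+1$ values of the resulting auto-correlation are complete on any $d$-parameter analytic family of networks. This gives $6n-5$ values for networks with $n$ nodes. No general-position assumption is made, so symmetric arrays, junctions and repeated motifs are all covered. No training set or preferred crystal frame is needed.

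\section{Background}

\subsection{Spatial Correlations}

Let $T=\R^3/L\mathbb{Z}^3$ be the periodic cell, and let $\av{\cdot}$ denote the average over $x\in T$. The 2-point statistics of two local state fields are $\av{m^\beta(x+\tau)m^\gamma(x)}$, where $\tau$ is called the lag \cite{adams}.

Earlier work suggests that nonlinear local states carry additional information. Chubb and Yellott \cite{chubb} proved that a finite, non-periodic image is determined by the joint histograms of its pixel values at all lags. Mallat \textit{et al.} \cite{mallat} recovered signals numerically, up to translation, from correlations of nonlinearly transformed wavelet coefficients. Edelsbrunner \textit{et al.} \cite{edels} showed that the volumes of multiple overlaps of balls determine a generic periodic point set. The idea of identifying an analytic object from the relations among its derivatives goes back to Cartan \cite{olver}.

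\subsection{Spatial Description of Dislocation Networks}\label{description}

A network $N$ is a finite set of oriented curves $C_i$ of finite length in $T$, with Burgers vectors $\boldsymbol b_i$ from a fixed countable set. Open segments are allowed. Its Nye tensor is the matrix-valued measure $\alpha_N$ defined by
\begin{equation}
\int\psi\,d\alpha_N=\sum_i\boldsymbol b_i\otimes\int_{C_i}\psi(x)\,dx .
\end{equation}
Let $\Gamma$ be the group of 24 cubic rotations, or any subgroup of it, and let $gN$ be the network with lines and Burgers vectors rotated by $g\in\Gamma$. Two networks are \emph{equivalent} if $\alpha_{N'}$ is a translate of $\alpha_{gN}$ for some $g\in\Gamma$.

As in Ref.~\cite{rk}, smoothing uses the kernel of Cai \textit{et al.} \cite{cai} with spread $a$:
\begin{equation}
w(x)=\frac{15}{8\pi}\left[\frac{0.3425\,a_1^4}{(|x|^2+a_1^2)^{7/2}}+\frac{0.6575\,a_2^4}{(|x|^2+a_2^2)^{7/2}}\right],
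\end{equation}
where $a_1=0.9038a$ and $a_2=0.5451a$. With $b$ a reference Burgers vector length, define the dimensionless periodic field
\begin{equation}
u_N=(a^2/b)\,w*\alpha_N .
\end{equation}
Two properties of $w$ are needed. First, $w$ extends holomorphically to $|\mathrm{Im}\,x|<a_2$ and decays there like $|x|^{-7}$. Hence $u_N$ is real-analytic and extends to the same strip. Second,
\[
(|x|^2+a_i^2)^{-7/2}\ \propto\ \int_0^\infty t^{5/2}e^{-t(|x|^2+a_i^2)}\,dt ,
\]
so $w$ is a positive mixture of Gaussians and has a positive Fourier transform. Hence $u_N$ determines $\alpha_N$. Because $\alpha_N$ is carried by a set of zero volume, $u_N$ is constant only if $\alpha_N=0$.

An \emph{analytic family} of dimension $d$ is a set of networks $N_\theta$, indexed by an open set $\Theta\subset\R^d$, for which $u_{N_\theta}(x)$ is real-analytic in $(\theta,x)$. A single network is a family of dimension zero. A straight segment from $y$ to $y'$ contributes a constant multiple of
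\[
\boldsymbol b\otimes(y'-y)\int_0^1w\big(x-y-t(y'-y)\big)\,dt
\]
and its periodic images, which is analytic in $(x,y,y')$. One node can be translated to the origin, and there are countably many choices of connectivity, periodic offsets and Burgers vectors. Up to equivalence, \emph{the polygonal networks with at most $n$ nodes therefore form countably many analytic families of dimension at most $3n-3$.} Spline curves, and translated copies of curves of fixed shape, also form analytic families.

A parameter $\theta$ is called \emph{regular} if two conditions hold. No combination of a rotation in $\Gamma$ and a translation of $T$, other than the identity, fixes $\alpha_{N_\theta}$. Also, for every direction $\dot\theta\ne0$, the derivative $\dot u$ is not of the form $X\cdot\nabla u$ with a constant $X\in\R^3$. Regularity is not needed for completeness.

\subsection{Dimensionality Reduction by Random Sampling}

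Suppose an analytic collection of measurements separates the members of a $d$-parameter family. Then $2d+1$ randomly chosen measurements already do so. This principle is due to Sontag \cite{sontag}, and related versions yield short invariant descriptors for group actions \cite{dym,amir,cahill}. It presupposes a separating collection, which the usual correlations are not. Bendory \textit{et al.} \cite{bendory} obtained uniqueness from an auto-correlation by first applying a generic linear map to the whole signal, but such a map does not respect translations.

We use the following sequential form of the principle. Throughout, a null set is a set of measure zero. Recall that a nonzero analytic function on a connected manifold vanishes only on a null set, and only to finite order.

\begin{lemma}\label{count}
Let $\M$ be an analytic manifold of dimension at most $D$, and let $\Omega$ be a connected analytic manifold. For $j=1,\dots,J$, let $\mathcal G_j$ be a finite set of analytic functions of $(\lambda,\omega_1,\dots,\omega_j)\in\M\times\Omega^j$. Call $j$ \emph{accidental} at $(\lambda,\omega)$ if some $G\in\mathcal G_j$ vanishes there although $G(\lambda,\omega_1,\dots,\omega_{j-1},\cdot)\not\equiv0$. For almost every $\omega\in\Omega^J$, no $\lambda\in\M$ has more than $D$ accidental indices.
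\end{lemma}

\begin{proof}
Work in countably many coordinate charts. At an accidental index, $G$ vanishes to finite order in $\omega_j$. Thus some $\omega_j$-derivative $G_j$ of $G$, possibly of order zero, vanishes at the point and has nonzero $\omega_j$-gradient there. Fix $D+1$ indices and such functions $G_j$. Where these gradients are nonzero, the differentials $dG_j$ are independent, because $G_j$ does not involve later variables. The common zeros there form a submanifold of $\M\times\Omega^J$ of codimension $D+1$. Its dimension is less than that of $\Omega^J$, so its projection to $\Omega^J$ is null. There are countably many choices of indices and derivatives.
\end{proof}

\section{Complete Features for Dislocation Networks}

\subsection{Choice of the Local State}

Collect the smoothed Nye tensor and its gradient into one vector field,
\begin{equation}
U_N=(u_N,\,a\nabla u_N):T\to\R^{36}.
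\end{equation}
Under a rotation, $U_{gN}(x)=R_gU_N(g^{-1}x)$ with $R_g$ orthogonal. For $\omega=(p,\varphi)$, with $p$ in the open unit ball of $\R^{36}$ and $\varphi$ an angle, put $\phi_\omega(z)=\cos(p\cdot z+\varphi)$. Fix weights $c_i\ge0$ with sum one, and define
\begin{equation}\label{state}
F(z)=\sum_{i\ge1}c_i\,\xi_i\,\phi_{\omega_i}(z),\qquad m_N(x)=F\big(U_N(x)\big).
\end{equation}
The $\omega_i$ and the amplitudes $\xi_i\in[-1,1]$ are independent and uniformly distributed, so $F$ is a sum of random Fourier features \cite{rahimi}. They are drawn once and then used for all networks. The function $F$ is entire. On real arguments it satisfies $|F|\le1$ and $|\nabla F|\le1$.

The scalar $m_N$ is the local state. Its auto-correlation is averaged over the equivalent crystal frames:
\begin{equation}\label{auto}
f_N(\tau)=\frac1{|\Gamma|}\sum_{g\in\Gamma}\av{m_{gN}(x+\tau)\,m_{gN}(x)}.
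\end{equation}
Equivalent networks clearly have the same $f_N$. Finally, draw independent uniform lags $\tau_1,\tau_2,\ldots\in T$, again once only. The descriptor is
\begin{equation}
\Phi_M(N)=\big(f_N(\tau_1),\dots,f_N(\tau_M)\big).
\end{equation}

\subsection{2-Point Statistics}

\subsubsection{Local Nondegeneracy}

The first step is to show that the value of $U_N$ generally fixes the position locally. The only exceptions are directions along which the whole network is invariant. Let
\[
E_N=\{e\in\R^3:\ e\cdot\nabla u_N\equiv0\},\qquad r(N)=3-\dim E_N .
\]
Call a subspace rational if it is spanned by vectors of $\mathbb Z^3$.

\begin{lemma}\label{immersion}
The subspace $E_N$ is rational, so $U_N$ is defined on the quotient torus $T_N=T/E_N$ of dimension $r(N)$. Outside a compact null subset of $T_N$, the map $U_N$ is an immersion, that is, its derivative has rank $r(N)$.
\end{lemma}

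\begin{proof}
Let $v$ be one component of $u_N$. The Hessian $\nabla^2v$ has its maximal rank on an open set of full measure. Take $x$ in that set and put $E(x)=\ker\nabla^2v(x)$.

We first recall a classical argument \cite{hartman}. By the constant rank theorem, $\nabla v$ maps a neighborhood of $x$ onto a submanifold $\Sigma$, with connected fibers. The Hessian is symmetric, so its kernel is orthogonal to its range. At every point of the fiber through $x$, the tangent space of the fiber is therefore the normal space of $\Sigma$ at $\nabla v(x)$. This space is the same along the fiber, so the fiber is an open piece of $x+E(x)$.

By analyticity, $\nabla v$ is constant on all of $x+E(x)$. By continuity, it is constant on the closure of this set in $T$, which is a translated subtorus. The tangent space of that subtorus is rational, contains $E(x)$, and lies in $\ker\nabla^2v(x)=E(x)$. Thus $E(x)$ is rational. It varies continuously with $x$, and there are only countably many rational subspaces, so it is constant on a neighborhood of $x$.

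For $e\in E(x)$, the function $e\cdot\nabla v$ is then constant on that neighborhood, hence on $T$. Its average is zero, so $e\cdot\nabla v\equiv0$. Conversely, this identity implies $e\in E(x)$.

Intersecting over the nine components shows that $E_N$ is rational and that $\ker DU_N(x)=E_N$ for almost every $x$. The set where the rank drops is closed, hence compact.
\end{proof}

\subsubsection{Separation of Networks}

For a smooth function $\psi$ on $\R^{36}\times\R^{36}$, define
\begin{equation}\label{law}
P_N^\tau(\psi)=\frac1{2|\Gamma|}\sum_{g\in\Gamma}\sum_{\sigma=\pm1}\av{\psi\big(U_{gN}(x),U_{gN}(x+\sigma\tau)\big)} .
\end{equation}
This is the symmetrized joint distribution of $U$ at two points. It is unchanged when the two arguments of $\psi$ are exchanged, and $f_N(\tau)=P_N^\tau(F\otimes F)$.

The \emph{rank} of a linear functional $\Lambda$ is the supremum of the ranks of the matrices $[\Lambda(\psi_i\otimes\psi'_l)]$ over finite lists of smooth functions. The next lemma is the central step. It shows that inequivalent networks have different joint distributions, and that the difference has enough independent components to survive compression to one scalar state.

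\begin{lemma}\label{separate}
Let $\Delta^\tau$ be either
\begin{itemize}
\item[(a)] $P^\tau_N-P^\tau_{N'}$, for any two inequivalent networks, or
\item[(b)] the derivative of $P^\tau_{N_\theta}$ at a regular parameter in a direction $\dot\theta\neq0$.
\end{itemize}
For every $R\ge1$ there are lags $s_1,\dots,s_R$ such that $\Lambda=\sum_lt_l\Delta^{s_l}$ has infinite rank for every nonzero $t\in\R^R$.
\end{lemma}

\begin{proof}
(a) Order the networks so that $r=r(N)\ge r(N')$. Their Nye tensors are not both zero, so $r\ge1$. Write $U=U_N$. Let $V$ run through the $2|\Gamma|$ fields $U_{gN}$ and $U_{gN'}$, each on its own quotient torus.

\emph{Choice of a base point.} By Lemma~\ref{immersion}, the values that $V$ takes at points where $DV$ has rank less than $r$ form a set of zero $r$-dimensional Hausdorff measure. Indeed, this set is a Lipschitz image either of a null subset of an $r$-torus or of a torus of lower dimension. Near a point of immersion, $U$ is bi-Lipschitz, so the preimage of this set in $T_N$ is null. Choose a point of immersion $x$ outside all these preimages. Each $V$ then takes the value $U(x)$ only at isolated points of its torus, hence finitely often.

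\emph{Branches.} Call $(V,y,\sigma)$ a branch if $V(y)=U(x)$ and $\sigma=\pm1$. There are finitely many branches. Call a branch principal if
\begin{equation}\label{principal}
V(y+\sigma\tau)=U(x+\tau)\quad\text{for all }\tau .
\end{equation}
The branch $(U,x,+1)$ is principal. No branch with $\sigma=-1$ is principal. To see this, write $V=(v,a\nabla v)$. Differentiating the first block of Eq.~(\ref{principal}) would give $-\nabla v(y-\tau)=\nabla u(x+\tau)$, while the second block would give $\nabla v(y-\tau)=\nabla u(x+\tau)$. Then $u$ would be constant. In a principal branch, $V$ is therefore a translate of $U$. In particular, it is none of the fields $U_{gN'}$.

\emph{Choice of the lags.} For each branch and each $j,l$, consider the analytic equation
\[
V(y+\sigma s_l)=U(x+s_j)
\]
in $(s_1,\dots,s_R)$. Since $U$ is not constant, it is an identity only when $l=j$ and the branch is principal. For almost every choice of lags, it fails in all other cases, and $U$ is an immersion at every $x+s_j$. Fix such lags.

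\emph{Isolation of one sheet.} Given $t\ne0$, choose $j$ with $t_j\neq0$ and put $\iota(x')=(U(x'),U(x'+s_j))$. The functional $\Lambda$ is a combination of the images of uniform measure under the maps $y\mapsto(V(y),V(y+\sigma s_l))$. These maps reach $\iota(x)$ only at principal branches with $l=j$, and there they are translates of $\iota$.

Let $O$ be a small ball about $x$ in $T_N$, on whose closure both $U$ and $U(\cdot+s_j)$ are embeddings. By compactness, $\iota(x)$ has a neighborhood $A\times A'$ that is reached only from the disjoint translates of $O$ centered at the principal branches. For $\psi$ supported in $A\times A'$,
\begin{equation}\label{sheet}
\Lambda(\psi)=c\,t_j\int_O\psi\big(\iota(x')\big)\,dx',\qquad c>0 .
\end{equation}

Take any number of distinct points $x_i$ near $x$, with disjoint neighborhoods $O_i\subset O$. Choose neighborhoods $A_i\subset A$ of $U(x_i)$ and $A_i'\subset A'$ of $U(x_i+s_j)$ whose preimages in $O$, under $U$ and $U(\cdot+s_j)$ respectively, lie in $O_i$. If $\psi_i$ and $\psi_i'$ are supported in $A_i$ and $A_i'$, the matrix $[\Lambda(\psi_i\otimes\psi'_l)]$ is diagonal. Nonnegative bump functions make every diagonal entry nonzero. The rank is therefore infinite.

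(b) Repeat the construction with the fields $U_{gN}$ alone, where $N=N_\theta$. The network has no symmetry, so $r=3$ and $(U,x,+1)$ is the only principal branch. Put $\dot\iota(x')=(\dot U(x'),\dot U(x'+s_j))$. This vector is tangent to the sheet at $x$ only if some $X\in\R^3$ satisfies
\[
\dot U(x)=X\cdot\nabla U(x),\qquad \dot U(x+s_j)=X\cdot\nabla U(x+s_j).
\]
The first equation has at most one solution $X$. By regularity, the second is then not an identity in $s_j$. For almost every choice of lags, $\dot\iota$ is thus not tangent at $x$, nor anywhere in $O$ once $O$ is small. Differentiating Eq.~(\ref{law}) replaces Eq.~(\ref{sheet}) by
\[
\Lambda(\psi)=c\,t_j\int_O\nabla\psi(\iota)\cdot\dot\iota\;dx' .
\]

The off-diagonal entries vanish as before. Near $\iota(x_i)$, choose a smooth function $\zeta$ that vanishes on the sheet and has $\nabla\zeta\cdot\dot\iota>0$. Then $\Lambda(\chi\zeta)\ne0$ for a narrow nonnegative bump $\chi$. Sums of products $\psi_i\otimes\psi_i'$ are $C^1$-dense among smooth functions compactly supported in $A_i\times A_i'$. Some product therefore gives a nonzero diagonal entry.
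\end{proof}

\subsection{Dimensionality Reduction}

\subsubsection{Sufficient Number of Statistics}

\begin{theorem}\label{main}
Let $\mathcal C$ be a countable union of analytic families of dimension at most $d$. Suppose that $c_i>0$ for $i\le16d+2$. The remaining weights may be zero. With probability one:
\begin{itemize}
\item[(a)] For all $N,N'\in\mathcal C$, we have $\Phi_{2d+1}(N)=\Phi_{2d+1}(N')$ if and only if $N$ and $N'$ are equivalent.
\item[(b)] In each family, $\theta\mapsto\Phi_{2d+1}(N_\theta)$ is an immersion at every regular parameter.
\end{itemize}
Moreover, for any network $N_0$ fixed before the draw, with probability one $\Phi_{d+1}$ distinguishes $N_0$ from every inequivalent network in $\mathcal C$.

In particular, $\Phi_{6n-5}$ is complete on the polygonal networks with at most $n$ nodes. If all $c_i$ are positive, one draw serves for every $n$, and the single map $f_N$ determines every polygonal network up to equivalence.
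\end{theorem}

\begin{proof}
The three assertions have a common form. For (a), fix two families and let $\lambda=(\theta,\theta')$. For (b), fix one family and let $\lambda=(\theta,\dot\theta)$ with $|\dot\theta|=1$. In both cases put $D=2d$. For the assertion about $N_0$, let $\lambda=\theta$ and $D=d$. In each case $\lambda$ ranges over an analytic manifold $\M$ of dimension at most $D$.

Let $\Delta_\lambda^\tau$ be the corresponding difference or derivative of $P^\tau$, and let $\M^*\subset\M$ be the set where Lemma~\ref{separate} applies. The function
\[
G(\lambda,\tau)=\Delta_\lambda^\tau(F\otimes F)
\]
is the corresponding difference or derivative of $f(\tau)$. It is analytic, being an average over $T$ of a jointly analytic function. We must show that, almost surely, no $\lambda\in\M^*$ has $G(\lambda,\tau_j)=0$ for all $j\le D+1$. A countable union over the families then finishes the proof. Put $K=8D+2$.

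\emph{Step 1: localization.} Fix $\lambda_0\in\M^*$ and take lags $s_1,\dots,s_{D+1}$ from Lemma~\ref{separate}. For $t$ in the unit sphere $\mathbb S^D$, define the symmetric analytic kernel
\[
B_{\lambda,t}(\omega,\omega')=\sum_jt_j\,\Delta^{s_j}_\lambda(\phi_\omega\otimes\phi_{\omega'}).
\]
Differentiation in $p$ at $p=0$ shows that, on any ball, the $C^1$-closure of the span of the $\phi_\omega$ contains all polynomials, hence all smooth functions. By Lemma~\ref{separate}, each $B_{\lambda_0,t}$ thus has nonzero minors of every size. A nonzero minor persists under small changes of $(\lambda,t)$, and $\mathbb S^D$ is compact. So $\lambda_0$ has an open neighborhood $\M_0$ on which every $B_{\lambda,t}$ has rank at least $2D+1$. Countably many such neighborhoods cover $\M^*$. They and their lags $s_j$ do not depend on the draw.

\emph{Step 2: the frequencies.} We claim that, almost surely,
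\begin{equation}\label{rank}
\operatorname{rank}\,[B_{\lambda,t}(\omega_i,\omega_l)]_{i,l\le K}\ge2D+1
\quad\text{for all }(\lambda,t)\in\M_0\times\mathbb S^D .
\end{equation}
Group the frequencies into $4D+1$ pairs $(\omega_{2j-1},\omega_{2j})$. Let $\mathcal G_j$ consist of the determinants
\[
\det[B_{\lambda,t}(\omega_{2i-1},\omega_{2l})]_{i,l\in I\cup\{j\}},\qquad I\subset\{1,\dots,j-1\}.
\]
By Lemma~\ref{count}, almost surely no $(\lambda,t)$ has more than $2D$ accidental pairs.

Given $(\lambda,t)$, start with $I$ empty and examine the pairs in order. Add $j$ to $I$ when the displayed determinant is nonzero. While $|I|\le2D$, that determinant is not identically zero in the $j$th pair. Otherwise the Schur complement formula would express $B_{\lambda,t}$ as a sum of $|I|$ products, contrary to Step 1. Every rejection at this stage is therefore accidental. At most $2D$ such rejections occur, so $|I|$ reaches $2D+1$. This proves Eq.~(\ref{rank}).

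\emph{Step 3: the amplitudes.} Fix frequencies satisfying Eq.~(\ref{rank}), and fix all terms of $F$ beyond the $K$th. Then $G_j=G(\lambda,s_j)$ is a polynomial of degree at most two in $\xi=(\xi_1,\dots,\xi_K)$. The $\xi$-Hessian of $\sum_jt_jG_j$ is
\[
2\,[c_ic_lB_{\lambda,t}(\omega_i,\omega_l)]_{i,l\le K},
\]
which has rank at least $2D+1$. Suppose that all $G_j$ vanish at some $(\lambda,\xi)\in\M_0\times\R^K$. There are two cases.

If the $\xi$-gradients of the $G_j$ are independent, the point belongs to a fixed submanifold of $\M_0\times\R^K$ of codimension $D+1$. Its dimension is at most $K-1$.

Otherwise, $\nabla_\xi\sum_jt_jG_j=0$ for some $t\in\mathbb S^D$. Among these $K$ equations, some $2D+1$ have independent $\xi$-gradients. Thus $(\lambda,t,\xi)$ belongs to one of finitely many submanifolds of $\M_0\times\mathbb S^D\times\R^K$ of codimension $2D+1$. Their dimensions are again at most $K-1$.

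All these submanifolds project to null sets of $\xi$. Hence, almost surely, $G(\lambda,\cdot)\not\equiv0$ for every $\lambda$ in every one of the neighborhoods $\M_0$.

\emph{Step 4: the lags.} Fix such an $F$ and apply Lemma~\ref{count} on each $\M_0$ with $\mathcal G_j=\{G(\lambda,\tau_j)\}$. Every zero is accidental. So, almost surely, no $\lambda\in\M_0$ has $D+1$ of them.

The failure events in Steps 2--4 are projections of $\sigma$-compact sets. They are therefore measurable, which justifies the successive conditioning by Fubini's theorem.
\end{proof}

\subsubsection{Necessary Number of Statistics}

By Theorem~\ref{main}(b), the networks near a regular parameter of a $d$-dimensional family are pairwise inequivalent. Any continuous complete descriptor is then injective on an open subset of $\R^d$. By invariance of domain, it has at least $d$ components.

For $n\ge3$, a regular parameter with $d=3n-3$ is supplied by a small simple $n$-gon with one node pinned, distinct edge lengths, and no two consecutive edges parallel. A symmetry would fix every node, so it is the identity. Suppose that $\dot u=X\cdot\nabla u$. Adding $X$ to all node velocities gives a motion with $\dot\alpha=0$. Testing $\dot\alpha$ against functions that vanish on an edge shows that the normal velocity of that edge is zero. Each node velocity is then parallel to two different directions, so it vanishes. The pinned node gives $X=0$, and hence $\dot\theta=0$.

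Thus at least $3n-3$ components are necessary, and the count $6n-5=2(3n-3)+1$ has the optimal order in $n$.

\subsection{Stability and Voxelization}

The difference between two networks is measured after their best alignment:
\begin{equation}
\delta(N,N')=\min_{g\in\Gamma,\ s\in T}\av{|U_N(x)-U_{gN'}(x+s)|^2}^{1/2}.
\end{equation}
It vanishes exactly for equivalent networks.

For computation, $U_N$ is sampled at the centers of $S=(L/h)^3$ voxels of size $h$, with $L/h$ odd. Let $\tilde m_{gN}$ be the discrete Fourier transform of the sampled local state, divided by $S$. Let $\mathcal B$ be the set of wavevectors $k\in(2\pi/L)\mathbb Z^3$ with all $|k_i|<\pi/h$, and put
\begin{equation}
f^h_N(\tau)=\frac1{|\Gamma|}\sum_{g\in\Gamma}\sum_{k\in\mathcal B}|\tilde m_{gN}(k)|^2\cos(k\cdot\tau).
\end{equation}
If $F$ has $K$ terms and $U_N$ has been tabulated, the FFT gives $M$ such values in $O(|\Gamma|S(K+M+\log S))$ operations.

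\begin{theorem}\label{stable}
Fix a draw for which Theorem~\ref{main}(a,b) holds, and write $\Phi=\Phi_{2d+1}$.
\begin{itemize}
\item[(a)] For all networks and lags, $|f_N(\tau)-f_{N'}(\tau)|\le2\delta(N,N')$.
\item[(b)] On any finite union of compact parameter boxes in $\mathcal C$, there are $C,\kappa>0$ such that $\delta(N,N')\le C|\Phi(N)-\Phi(N')|^\kappa$.
\item[(c)] On any compact set of regular parameters of one family that describe pairwise inequivalent networks, there is $C$ such that $|\theta-\theta'|\le C|\Phi(N_\theta)-\Phi(N_{\theta'})|$.
\item[(d)] For $0<\eta<a_2$, $\sup_\tau|f_N^h(\tau)-f_N(\tau)|\le Ce^{-\pi\eta/h}$. Here $C$ depends only on $\eta$, $a$, $L$ and a bound on $\sum_i(|\boldsymbol b_i|/b)\,\mathrm{length}(C_i)$.
\item[(e)] Let $N$ consist of $J$ independent random dislocations, each with $(|\boldsymbol b_i|/b)\,\mathrm{length}(C_i)\le\ell$. The standard deviation of $f_N(\tau)$ is at most $2C_wa^2\ell\sqrt J/L^3$, where $C_w=\int(w+a|\nabla w|)\,dx$.
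\end{itemize}
\end{theorem}

\begin{proof}
(a) Since $|F|\le1$, $|\nabla F|\le1$ and $R_g$ is orthogonal,
\begin{equation}\label{lip}
|f_N(\tau)-f_{N'}(\tau)|\le2\av{|U_N-U_{N'}|}.
\end{equation}
Align the networks and apply the Cauchy--Schwarz inequality.

(b) We use the \L{}ojasiewicz inequality \cite[Theorem 6.4]{bm}. If $g_1,g_2$ are continuous subanalytic functions on a compact subanalytic set, and $g_1=0$ implies $g_2=0$, then $|g_2|\le C|g_1|^\kappa$ for some $C,\kappa>0$. On a product of two boxes, take $g_1=|\Phi(N)-\Phi(N')|^2$ and $g_2=\delta^2$. The first is analytic. The second is the minimum of an analytic function over the compact manifold $\Gamma\times T$, so it is continuous and subanalytic. Theorem~\ref{main}(a) gives the required implication. There are finitely many pairs of boxes and $\Phi$ is bounded, so the smallest exponent serves for all.

(c) Otherwise there are pairs $\theta_k\ne\theta'_k$ for which $|\Phi(N_{\theta_k})-\Phi(N_{\theta_k'})|/|\theta_k-\theta_k'|\to0$. Along a subsequence, both parameters converge, and so does the unit vector along their difference. The two limits have the same descriptor, so they coincide. The limiting unit vector lies in the kernel of $D\Phi$, contrary to Theorem~\ref{main}(b).

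(d) Take $\eta<\eta'<a_2$. The field $m=m_{gN}$ is holomorphic and bounded for $|\mathrm{Im}\,x|\le\eta'$, because $U_{gN}$ is and $|F(z)|\le e^{|\mathrm{Im}\,z|}$. Shifting the contour gives $|\hat m(k)|\le C'e^{-\eta'|k|}$ for its Fourier coefficients. Hence
\[
\varepsilon=\sum_{k\notin\mathcal B}|\hat m(k)|\le C''e^{-\pi\eta/h}.
\]
The aliasing identity $\tilde m(k)=\sum_{l\in\mathbb Z^3}\hat m(k+2\pi l/h)$ gives $\sum_{k\in\mathcal B}|\tilde m(k)-\hat m(k)|\le\varepsilon$. The exact auto-correlation is $\sum_k|\hat m(k)|^2\cos(k\cdot\tau)$. Since $|\hat m|,|\tilde m|\le1$, the error is at most $3\varepsilon$.

(e) The field of one dislocation satisfies $\av{|U|}\le C_wa^2\ell/L^3$. By Eq.~(\ref{lip}), replacing one dislocation changes $f_N(\tau)$ by at most $c=4C_wa^2\ell/L^3$. A function of $J$ independent variables with this property has variance at most $Jc^2/4$ \cite[Corollary 3.2]{blm}.
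\end{proof}

Part (a) makes no reference to connectivity, so the descriptor is continuous through remeshing, junction formation and annihilation. Part (e) shows that it remains a statistic in the usual sense. At a fixed number of dislocations per unit volume, its scatter is bounded by a multiple of the inverse square root of the volume.

\section{Case Studies}

Both case studies are analytical. They use the setting of Ref.~\cite{rk}: an FCC crystal with $L=2000b$ and $h=L/151$.

\subsection{Case Study 1}\label{cs1}

We first construct two networks that the protocol of Ref.~\cite{rk} cannot distinguish, using the standard product construction of homometric sets \cite{rosenblatt}. Let
\begin{align*}
Q_1&=\{0,1,3\}+\{0,4,12\}=\{0,1,3,4,5,7,12,13,15\},\\
Q_2&=\{0,2,3\}+\{0,4,12\}=\{0,2,3,4,6,7,12,14,15\}.
\end{align*}
Take a polygonal $(111)[\bar110]$ glide loop of diameter less than $25h$. Let $N_i$ consist of nine copies of it, displaced along $[100]$ by $4qh$ for $q\in Q_i$.

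The sum $x_1+x_2+x_3$ is constant on each loop and differs by at least $4h$ between loops. It varies by at most $3h$ within a voxel, so no voxel meets two loops. Every local state of Ref.~\cite{rk}, scalar or vector, depends only on the contents of the voxel and is zero in empty voxels. Each field is therefore the field of one loop convolved with the set of displacements. This remains true after smoothing.

In Fourier space, every auto- and cross-correlation is thus the single-loop correlation multiplied by $|\sum_{q\in Q_i}e^{-4\mathrm{i}qhk_1}|^2$. The sum factorizes, and $\{0,2,3\}$ is a reflection of $\{0,1,3\}$. The multiplier is therefore the same for $Q_1$ and $Q_2$. All 2-point statistics agree, including those of the 36-component vector state, and so do all PC scores. Subdividing the voxels does not help.

The networks are nevertheless inequivalent. An equivalence would preserve or reverse the sequence of gaps between their collinear loop centers. These sequences are $(1,2,1,1,2,5,1,2)$ and $(2,1,1,2,1,5,2,1)$, which are neither equal nor reversals of each other. By Theorem~\ref{main} with $d=0$, the single number $f_N(\tau_1)$ separates the two networks almost surely.

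\subsection{Case Study 2}

Each network in the second case study of Ref.~\cite{rk} contains at most 30 dislocations. Their shapes, orientations and Burgers vectors come from a finite list, while their positions vary. All networks of this kind lie in finitely many analytic families of dimension at most $3\cdot30-3=87$.

By Theorem~\ref{main}, 175 values of one auto-correlation map determine every such network up to equivalence, and $F$ needs only 1394 terms. The original study began from about $10^7$ statistics per network. It merged the classes E:11 and E:11d, which differ in line sense, and noted that a vector state would repair this particular failure. The present guarantee covers that pair together with every other inequivalent pair, within or between classes, including networks not yet generated.

There is a direct consequence for PSP linkages. The positions range over a compact set, so $\Phi_{175}$ is a quotient map onto its image. Every continuous property that takes equal values on equivalent networks is therefore \emph{exactly} a continuous function of these 175 statistics. For a property that depends on the loading direction, $\Gamma$ should be the subgroup that preserves the loading.

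\section{Discussion}

The count $2d+1$ is the familiar one from Refs.~\cite{sontag,dym,amir}. What is new is that the auto-correlation of one local field can serve as the separating collection. Lemma~\ref{separate} explains why. A typical value of $U$ occurs at finitely many places, and the 2-point distribution records the surroundings of each. Analyticity prevents these surroundings from being reassembled into a different field. Only analyticity, periodicity and the invertibility of the smoothing were used. The same proof therefore applies with a Gaussian kernel, with vector densities resolved by slip system, and to atomic structures in a fixed periodic cell.

For general analytic fields, both the gradient and the second point are needed. Take $L=2\pi$, a trivial group $\Gamma$, and
\[
u_\pm(x)=\cos\big(x_1+\gamma_\pm(x_2)\big),\qquad\gamma_\pm(y)=\sin y\pm\cos2y .
\]
These fields are not translates, since no shift of $y$ preserves $\sin y$ and reverses $\cos 2y$. For uniform $x$, the argument of the cosine is uniform and independent of $x_2$. Because $\gamma_-(y)=-\gamma_+(-y)$, the increments of $\gamma_+$ and $\gamma_-$ over any lag have the same distribution, and so do their derivatives. The two fields thus share all 2-point distributions of $u$, and also the 1-point distribution of $(u,\nabla u)$. This example is a continuous density. Whether the gradient can be omitted for polygonal networks is left open.

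The results have limits. The constants in Theorem~\ref{stable}(b,c) are not explicit, and they depend on the draw and the family. Poor conditioning should be expected for homometric arrays whose members are much farther apart than $a$, because their smoothed fields barely overlap. No efficient algorithm is given for reconstructing a network from its descriptor. The descriptor is also longer than the few PC scores that suffice for coarse classification, as the lower bound shows any complete continuous descriptor must be. Finally, no computations were performed, so its practical accuracy on DDD data remains to be measured.

\section{Conclusions}

A single scalar local state, formed after smoothing, was shown to remove the homometric ambiguity from the 2-point statistics of periodic dislocation networks. With probability one, its symmetry-averaged auto-correlation determines every polygonal network up to translation and crystal rotation. For $n$ nodes, $6n-5$ values suffice, and no continuous complete descriptor has fewer than $3n-3$. The descriptor is Lipschitz continuous, and its inverse is H\"older continuous on compact parameter boxes and Lipschitz near regular networks. Its FFT approximation converges exponentially as the voxels are refined.

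\end{document}
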